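# Proof of the scaling laws for coherent back and forward scattering in the random quantum kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of the coherent forward scattering peak of the quantum kicked rotor is known from simulations and from a nonrigorous mapping onto the supersymmetric σ-model. We derive it rigorously from the Floquet operator with independent random phases. At large kick strength, the forward and backward peaks have universal scaling limits in position and time, throughout the crossover from diffusion to localization, in both the orthogonal and the unitary class. We compute their heights in closed form and determine the time scale with no free parameter. We also show that a drift of $\nu$ momentum quanta per period makes the forward peak transient, with contrast $e^{-2\tau/t}I_\nu(2\tau/t)$.

## 1. Introduction

A wave launched into a disordered medium keeps two traces of its initial direction. The coherent backscattering (CBS) peak needs only time-reversal symmetry. The coherent forward scattering (CFS) peak builds up as Anderson localization sets in [1], so its description lies beyond perturbation theory.

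Micklitz, Müller and Altland computed the CFS contrast of a thick wire in the unitary class [2]. Lemarié, Müller, Guéry-Odelin and Miniatura then studied both peaks in the quantum kicked rotor (QKR) [3]. Their simulations matched the unitary formula once a time scale, a delay and an amplitude were fitted. They also revealed a different scaling curve in the orthogonal class. Marinho and Micklitz identified that curve [4], using the σ-model zero modes of [5, 6]. Variants of the random rotor are analyzed in [7], and CFS has been observed in a shaken rotor [8].

These formulas apply to the rotor only through a mapping [9] onto the σ-model of wires [10], and that mapping has no error control. The closest rigorous results concern other questions or models: localization of the rotor [11], transfer matrices of weakly disordered wires [12], and eigenvalues and eigenvector profiles of complex Gaussian block band matrices at critical width [13]. The last work relies on unitary invariance within blocks. The rotor has no such invariance, and only one random variable per site.

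Here we prove the scaling laws for the random rotor simulated in [3], and for a large family of other kicks. The proof follows the reflection matrix of a weakly absorbing half-line, an idea familiar from waveguides [14]. It also yields a contrast formula for a drifting rotor, which to our knowledge is new.

Section 2 defines the model and Section 3 states the theorem. Section 4 treats a short block of sites, and Section 5 derives and solves the scaling equations.

## 2. The random kicked rotor in brief

### 2.1 Quantum map and symmetry classes

Let $|l\rangle$, $l\in\mathbb Z$, be the momentum states, with $\langle x|l\rangle=e^{ilx}$. The Floquet operator is
$$U=VD,\qquad V=e^{ikW(x)+i\nu x},\qquad D=\mathrm{diag}(w_l).$$
The $w_l$ are independent and uniform on the unit circle, $k=K/\hbar_e$ is the kick strength, and $\nu\ge0$ is a fixed integer. The kick $W$ is a real trigonometric polynomial of minimal period $2\pi$ such that $W''$ has only simple zeros. We consider two classes.

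- **Orthogonal** ($\chi=1$): $W$ is even and $\nu=0$.
- **Unitary** ($\chi=0$): for uniform $x$, the law of $W'(x)$ differs from that of $-W'(x)$.

The time scale will be
$$\tau=\frac{k^2}{2}\int_0^{2\pi}W'(x)^2\,\frac{dx}{2\pi}.\tag{1}$$
The kicks of [3] are $\cos x$ and $(\cos x+\frac12\sin2x)/\sqrt2$. The first is orthogonal. The second is unitary because $\int W'^3\ne0$. Both give $\tau=k^2/4$.

### 2.2 The classical random walk

Put $p_{m-l}=|V_{ml}|^2$. Then $\sum_j jp_j=\nu$ and $\sum_j j^2p_j=2\tau+\nu^2$, and the law of $j/k$ converges to that of $W'$. A contour shift shows that $p_j\le e^{-|j|}$ for $|j|\ge\Lambda/3$, where $\Lambda=\lceil C_0k\rceil$. We drop errors $O(e^{-ck})$ without comment.

Let $d$ be the distance from $j/k$ to the critical values of $W'$. Van der Corput's derivative tests [15] give $p_j\le Ck^{-1}(d+k^{-2/3})^{-1/2}$. Hence
$$\max_jp_j\le Ck^{-2/3},\qquad \|p\|_2^2\le Ck^{-1}\log k.\tag{2}$$

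Let $\check p_j=p_{-j}$. For some fixed $r$,
$$(p*\check p)^{*r}_j\ge c/k\qquad(|j|\le k).\tag{3}$$
To see this, write $|\hat p(\phi)|=|\int e^{ik\phi W_\phi}\,dx/2\pi|$ with $W_\phi=[W(\cdot+\phi)-W]/\phi$. For $|\phi|\le\pi$ these form a compact family of nonconstant trigonometric polynomials. Thus $|\hat p|\le\min(1-c,\,C|k\phi|^{-c})$ for $|k\phi|\ge1$. In $\int|\hat p|^{2r}\cos(j\phi)\,d\phi$, the range $|k\phi|\le1$ contributes at least $c/(k\sqrt r)$ and the rest is $O(e^{-cr}/k)$.

### 2.3 Conventions

An event holds *with high probability* (whp) if it fails with probability smaller than any power of $1/k$. We write $X\prec Y$ if, for every $\varepsilon>0$, $|X|\le k^\varepsilon Y$ whp. Our random quantities are bounded by powers of $k$, so such estimates pass to moments. The symbol $\circ$ denotes the entrywise product.

Suppose that a vector or matrix martingale of polynomial size has increments $d_t$ with predictable bounds $\|d_t\|\le\delta_t\le k^C$. Then whp, for all $j$,
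$$\Big\|\sum_{t<j}d_t\Big\|\le(\log k)^2\Big(\sum_{t<j}\delta_t^2\Big)^{1/2}+k^{-100}.\tag{4}$$
This is the matrix Freedman inequality [16], applied at each dyadic value of $\sum\delta_t^2$.

## 3. CBS and CFS peaks at large kick strength

### 3.1 Main result and discussion

As in [3], the rotor starts from a position state. The mean density is
$$n(x,t)=\lim_{L\to\infty}\mathbb E\,|\langle x|U^t|\psi_L\rangle|^2,\qquad|\psi_L\rangle=L^{-1/2}\sum_{0\le l<L}e^{-ilx_0}|l\rangle .$$

**Theorem.** *Fix $x_0\notin\pi\mathbb Z$. Let $x=\pm x_0+\theta/\tau$ with $\theta$ fixed, or let $x\ne\pm x_0$ be fixed. As $k\to\infty$, the measure $\tau^{-1}\sum_{t\ge1}n(x,t)\,\delta_{t/\tau}$ converges vaguely. For given $\chi$ and $\nu$, the limit does not depend on $W$ or $x_0$. In the three cases below, for all $0\le u_1<u_2$,*
$$\frac1\tau\sum_{u_1\tau<t\le u_2\tau}[n(x,t)-1]\longrightarrow\int_{u_1}^{u_2}\mathcal C(u)\,du,$$
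*where*
$$\mathcal C(u)=\begin{cases}e^{-2/u}\,[I_\nu(2/u)+\chi I_1(2/u)],&x=x_0,\\ \chi,&x=-x_0,\\0,&x\ne\pm x_0\text{ fixed}.\end{cases}\tag{5}$$

For $\nu=0$, the first line is the law predicted in [2, 4]. The theorem proves it for the rotor and establishes the value $\tau=K^2/4\hbar_e^2$ fitted in [3]. The delay fitted there must vanish on the scale $\tau$. For $\nu\ge1$, the forward peak rises and then decays as $(\tau/t)^\nu/\nu!$. The line shapes, $\theta\ne0$, are determined at all times by Eqs. (19)–(20) below.

### 3.2 Description by a reflection matrix

We compute Laplace transforms in time. Fix $s\ge s_0$, with $s_0$ a large constant, and put $z=e^{-s/2\tau}$ and $T_*=\lceil k^{1.1}\rceil$. Let $\tilde V$ be $V$ with the rows and columns $l<T_*$ multiplied by $\sqrt z$. Restrict the plane waves $|x\rangle$ and $|x_0\rangle$ to $l<T_*$.

*Closing* a set of sites means letting the wave scatter there repeatedly. Let $G_-=(D^{-1}-\tilde V)^{-1}$, inverted on the sites $l<0$ and extended by zero. On the open sites $l\ge0$ define
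$$S=\tilde V+\tilde VG_-\tilde V,\qquad a=\tau^{-1/2}\langle x|(1+G_-\tilde V),\qquad b=\tau^{-1/2}(1+\tilde VG_-)|x_0\rangle .$$
We have $\|G_-\|\le Ck^2$. Conjugation by $e^{cl/k^3}$ changes $V$ by less than $(1-z)/2$, so the entries of $G_-$ decay exponentially on the scale $k^3$. The terms containing $G_-$ are supported in $[0,\Lambda)$.

The reflection matrix $S$ is a contraction, and it is symmetric if $\chi=1$. Set
$$A=1-S^\dagger S,\quad B=1-SS^\dagger,\quad g=\mathrm{Tr}A,\quad N_a=\|a\|^2,\quad N_b=\|b\|^2 .$$
Since $S$ is a trace-class perturbation of the restriction of $V$, we have $\mathrm{Tr}B-\mathrm{Tr}A=\sum jp_j=\nu$. Thus $B$ has the nonzero eigenvalues of $A$, together with $\nu$ extra eigenvalues equal to 1.

Now take a small $\delta>0$ and put
$$T=\lceil k^{1+\delta}\rceil,\qquad M=T/k,\qquad\iota=T/\tau\asymp M/k .$$
A *step* has two parts. First close the block $[0,T)$. With $G=(D^{-1}-S)^{-1}$ inverted on the block, this gives $S'=S+SGS$, $a'=a(1+GS)$ and $b'=(1+SG)b$ on $l\ge T$. Then extend the absorption and the plane waves to $[T_*,T_*+T)$. After a shift by $T$, the result has the law of $(S,e^{ixT}a,e^{-ix_0T}b)$. We call this property *stationarity*.

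Let $\mathcal T$ be $1+GS$ acting on vectors supported in $l\ge T$. Then
$$a'=a\mathcal T,\qquad A'=\mathcal T^\dagger A\mathcal T,\qquad\mathcal T\mathcal T^\dagger=1+Z,\qquad Z=GS+S^\dagger G^\dagger-GBG^\dagger .\tag{6}$$
The second identity holds because $|w_l|=1$. The third holds because $1+GS$ acts as $GD^{-1}$ on the block. Neither requires $S$ to be a contraction.

The amplitude at time $t$ is homogeneous of degree $t$ in the $w_l$, so different times are orthogonal. Averaging a holomorphic function over $w_l$ sets $w_l=0$. Closing successive blocks therefore makes the total amplitude a martingale, with increments $\tau\,aGb$. The ends of $\psi_L$ affect a number of blocks independent of $L$, up to exponentially small tails. Hence
$$\frac1\tau\sum_{t\ge1}z^{2(t-1)}n(x,t)=\iota^{-1}\,\mathbb E|aGb|^2 .\tag{7}$$

## 4. Transport through one block

### 4.1 Diffuson and cooperon

Let $\epsilon>0$ be a small absolute constant, and take $\delta\le\epsilon/10$.

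**Lemma 1.** *Let $S$ be a deterministic matrix of size at most $k^{1+\epsilon}$, with $\|S\|\le z$ and $|S_{ml}|^2\le2p_{m-l}+k^{\epsilon-1}$. Put $Q=S\circ\bar S$ and $Q^c=S\circ\bar S^T$, and assume $\mathrm{Re}(1-Q)\ge\gamma\ge k^{-\epsilon}$. Let $G_j$ and $S(j)$ result from closing the first $j$ sites, and $G$ from closing all of them. For deterministic vectors of unit $\ell^4$ norm:*

*(a) $aG_jb\prec1/\gamma$.*

*(b) Whp, $1-S(j)\circ\overline{S(j)}$ is within $k^{-1/7}$, in operator norm, of the Schur complement of the first $j$ sites in $1-Q$.*

*(c) Up to $O(k^{-1/30})$,*
$$\mathbb E\big[a_1Gb_1\,\overline{a_2Gb_2}\big]=(a_1\circ\bar a_2)(1-Q)^{-1}(b_1\circ\bar b_2)+(a_1\circ\bar b_2)\big[(1-Q^c)^{-1}-1\big](b_1\circ\bar a_2).$$

*Proof.* Here $X\lesssim Y$ means $X\le k^{C\epsilon}Y$ with $C$ absolute. Closing sites one at a time is Gaussian elimination. Let $f_t=S(t)_{tt}$ be the pivot, let $X_t$ and $Y_t$ be the rest of its column and row, and put $c_t=w_t/(1-w_tf_t)$. Then
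$$S(t+1)=S(t)+c_tX_tY_t,\quad b(t+1)=b(t)+c_tb_tX_t,\quad a(t+1)=a(t)+c_ta_tY_t,$$
and $aG_jb=\sum_{t<j}c_ta_tb_t$. Here $a_t$ and $b_t$ are the $t$-th components at time $t$, which stay frozen afterwards. Positive powers of $c_t$ have conditional mean zero. Row vectors evolve as column vectors for $S^T$.

We work on the event where (4) holds for the martingales below, and prove by induction that
$$|S(j)_{ml}-S_{ml}|^2\le k^{6\epsilon-1}.\tag{8}$$
Assume this for $t<j$. By (2), the entries of $S(t)$ are $\lesssim k^{-1/3}$, and $\|X_t\|_4,\|Y_t\|_4\lesssim k^{-1/4}$. Also $\|S(t)\|\le1$.

*Step 1: intensities.* Choose $S_1,S_2\in\{S,S^T\}$. Let $H(t)=S_1(t)\circ\overline{S_2(t)}$, with pivot column $\mathsf x_t$ and pivot row $\mathsf y_t$. Then
$$H(t+1)=H(t)+\mathsf x_t\mathsf y_t+E_t .$$
The remainder $E_t$ contains two martingale increments of the type $c_t\,\mathrm{diag}(X_t)\overline{S_2(t)}\,\mathrm{diag}(Y_t)$, each of norm $\lesssim k^{-2/3}$. Its only other term is $(|c_t|^2-1)\mathsf x_t\mathsf y_t$, of norm $\lesssim k^{-4/3}$. So the $\mathsf x_t$ and $1-H(j)$ arise by exact elimination from
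$$1-H(0)+E,\qquad E=\mathrm{diag}(|f_t|^2)_{t<j}-\sum_{t<j}E_t,\qquad\|E\|\lesssim k^{-1/6}.$$
Since $|Q^c|\le(Q+Q^T)/2$ entrywise, $\mathrm{Re}(1-H(0))\ge\gamma$ in all cases. Every principal submatrix of $1-H(0)$ thus has an inverse of norm at most $1/\gamma$. This proves (b).

Factor $1-H(0)=(1-\mathsf L)\mathsf U$, with $\mathsf L$ strictly lower triangular and $\mathsf U$ upper triangular. By Schur's formulas, the columns of $\mathsf L$ and $\mathsf U^{-1}-1$ have norm $\lesssim k^{-1/2}$. So do the rows of $\mathsf U-1$ and $(1-\mathsf L)^{-1}-1$. Both factors and their inverses therefore have norm $\lesssim1$.

Put $E'=(1-\mathsf L)^{-1}E\mathsf U^{-1}$. The triangular factorization $1+E'=(1+\mathsf L')(1+\mathsf U')$ amounts to $\mathsf L'+\mathsf U'=E'-\mathsf L'\mathsf U'$. Triangular truncation has norm $O(\log k)$ [17], so iteration gives $\|\mathsf L'\|\lesssim k^{-1/6}$. Let $\mathsf L_j$ keep the first $j$ columns of $\mathsf L$. Uniqueness of the factorization yields
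$$\|(\mathsf x_t)_{t<j}-\mathsf L_j\|\lesssim k^{-1/6}.\tag{9}$$

*Step 2: vectors.* Let $b$ and $\tilde b$ evolve with $S_1$ and $S_2$. Let $\mu$ and $\tilde\mu$ be the maxima of their $\ell^4$ norms over $t\le j$, and put $\rho(t)=b(t)\circ\overline{\tilde b(t)}$. Then
$$\rho(j)=\rho(0)+q+\mathsf m,\qquad q=\sum_{t<j}|c_t|^2b_t\overline{\tilde b_t}\,\mathsf x_t,$$
where $\mathsf m$ is the martingale $\sum c_tb_t\,X_t\circ\overline{\tilde b(t)}$ plus a symmetric term.

To bound $\mathsf L_j\mathsf m$, set $\omega_t=\|\mathsf L_j(X_t\circ\overline{\tilde b(t)})\|_2$. Since $\|\tilde b(t)\|_2\lesssim k^{1/4}\tilde\mu$, the column bound on $\mathsf L$ gives $\omega_t\lesssim k^{-1/4}\tilde\mu$.

Cut time into intervals of length $J\asymp k^{1/6}$. On an interval starting at $t_0$, replace $\tilde b(t)$ by $\tilde b(t_0)$, and $X_t$ by column $t$ of $S_1(t_0)$. The $\ell^2$ errors are $\lesssim J\tilde\mu$ and $\lesssim Jk^{-1/3}$, so $\omega_t$ changes by $\lesssim k^{-1/3}\tilde\mu$. Because $\|S_1(t_0)\|\le1$, the modified $\omega_t^2$ sum over the interval to at most
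$$\|\mathsf L_j\,\mathrm{diag}\,\tilde b(t_0)\|_{\rm HS}^2\lesssim k^{-1/2}\tilde\mu^2 .$$
Hence $\sum\omega_t^2\lesssim k^{1/3}\tilde\mu^2$, and
$$\sum|b_t|^2\omega_t^2\le\mu^2\Big(\sum\omega_t^4\Big)^{1/2}\lesssim k^{-1/12}\mu^2\tilde\mu^2 .$$
By (4) and (9), $q=\mathsf L_j(\rho(0)+q)$ up to an error $\lesssim k^{-1/24}\mu\tilde\mu$. Therefore
$$\|\rho(0)+q-(1-\mathsf L_j)^{-1}\rho(0)\|_2\lesssim k^{-1/24}\mu\tilde\mu .\tag{10}$$

Take $S_1=S_2=S$ and $\tilde b=b$. Then $0\le(1-\mathsf L_j)^{-1}\le(1-Q)^{-1}$ entrywise, and (4) gives $\rho(j)\prec\rho(0)+q+k^{-100}$ componentwise. So (10) implies $\mu^2\prec\|b\|_4^2/\gamma$, and likewise for rows. Applying (4) to $\sum c_ta_tb_t$ proves (a). Applied to the rows and columns of $S$, (a) bounds the left side of (8) by $\prec\gamma^{-2}k^{3\epsilon-1}$. This closes the induction.

*Step 3: Wick's rule.* Fix a site $m$. Let $\psi_1,\dots,\psi_4$ be the $m$-th components of $a_1(t),b_1(t),a_2(t),b_2(t)$, and let $q_{ij}$ be the corresponding components of $q$. Consider
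$$\psi_1\psi_2\bar\psi_3\bar\psi_4-\sum_{i\le2<j}q_{ij}\psi_{i'}\bar\psi_{j'}+q_{13}q_{24}+q_{14}q_{23},$$
where $i'=3-i$ and $j'=7-j$. Its mean increment contains only terms of third and fourth order in the increments of the $\psi_i$. By Hölder's inequality and the $\ell^4$ bounds, these sum over $t$ and $m$ to $\lesssim k^{-1/2}$.

By (10) we may replace $\rho_{ij}(0)+q_{ij}$ by the deterministic $r_{ij}=(1-\mathsf L)^{-1}\rho_{ij}(0)$, with the $\mathsf L$ of that pair. Up to $O(k^{-1/30})$, the left side of (c) is then
$$\sum_m\big[r_{13}r_{24}+r_{14}r_{23}-\rho_{14}(0)\rho_{23}(0)\big]_m .$$
The pivots of $1-H(0)$ are $1+O(k^{-1/2})$. Up to these, $\mathsf U^T$ is the lower factor of $1-H(0)^T$. The sum is therefore the right side of (c). ∎

### 4.2 Classical propagators

Call a contraction $S$ on $l\ge0$ *regular* if:

- it equals $\tilde V$ outside $[0,\Lambda)^2$;
- it obeys the entry bound of Lemma 1;
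- $|S_{ml}|^2\ge p_{m-l}-E_{ml}$ for some real matrix $E$ with $\|E\|\le k^{-1/8}$.

Below, $Q$ and $Q^c$ are restricted to the block $[0,T)$.

**Lemma 2.** *Let $S$ be regular.*

*(a) $\mathrm{Re}(1-Q)\ge c/M^2$.*

*(b) If $g\le k/M^2$ and $u,v$ are supported in $[0,\Lambda)$, then*
$$u^T(1-Q)^{-1}v=\iota\Big(\sum u_l\Big)\Big(\sum v_l\Big)+O(\sqrt M\,\|u\|_2\|v\|_2).$$

*(c) In the unitary class, $\|(1-Q^c)^{-1}\|\le C$.*

*Proof.* For real $h$ supported in the block, put
$$d(j)=\|h(\cdot+|j|)-h\|_{\ell^2(l\ge0)},\qquad\mathcal E(h)=\tfrac12\sum_jp_jd(j)^2 .$$
The function $d$ is subadditive on $\mathbb Z$. By (3), the mean of $d^2$ over $|j|\le k$ is at most $C\mathcal E$. Subadditivity then gives $d(j)\le C(1+|j|/k)\sqrt{\mathcal E}$ for all $j$. With $h_*$ the mean of $h$ on $[0,\Lambda)$, we obtain
$$\|h\|^2\le CM^2\mathcal E,\qquad\|h\|^2_{[0,\Lambda)}\le CM\mathcal E,\qquad\|h-h_*\|^2_{[0,\Lambda)}+\|h\|^2_{[T-\Lambda,T)}\le C\mathcal E.\tag{11}$$

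(a) The row and column sums of $|S_{ml}|^2$ are at most 1. Hence
$$\langle h,(1-Q)h\rangle\ge\tfrac12\sum|S_{ml}|^2(h_m-h_l)^2\ge\mathcal E-Ck^{-1/8}T\|h\|_\infty^2 .$$
Suppose that the form $\langle h,(1-Q)h\rangle-\mathcal E/2$ has a negative eigenvalue. The eigenvalue equation and the entry bound give $\|h\|_\infty\le k^{C\epsilon-1/2}\|h\|_2$ for its eigenvector. The eigenvalue is therefore at least $-k^{-1/9}$. With (11), this gives $\langle h,(1-Q)h\rangle\ge\mathcal E/4$ for all $h$, which implies (a).

(b) Let $h=(1-Q)^{-1}v$ with $v$ real and $\|v\|_2=1$. Then $\mathcal E\le4\langle h,v\rangle$, so $\mathcal E\le CM$ by (11). Test the equation against $\lambda_m=(T-m)_+$, and put $r=(1-Q)^T\lambda$. We have $r_l=O(1)$ on $[\Lambda,T-\Lambda)$ and $r_l=O(k)$ on $[T-\Lambda,T)$. For $l<\Lambda$,
$$r_l=\lambda_lA_{ll}+\sum_m(m-l)|S_{ml}|^2 ,$$
so $\|r\|_{[0,\Lambda)}\le Ck^{3/2}$. Write $m-l=(\Lambda-l)-(\Lambda-m)_++(m-\Lambda)_+$ and use the row and column sums. This gives
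$$\sum_{l<\Lambda}r_l=\sum_{m<\Lambda\le l}(\Lambda-m)p_{m-l}+\sum_{l<\Lambda\le m}(m-\Lambda)p_{m-l}+O(T(1+g))=\tau+O(k^2/M).$$
By (11), the identity $\langle\lambda,v\rangle=\langle r,h\rangle$ becomes $T\sum v_l=\tau h_*+O(k^{3/2}\sqrt M)$. Finally, $u^Th=h_*\sum u_l+O(\sqrt M\|u\|_2)$.

(c) For $h\ge0$,
$$\langle h,(1-|Q^c|)h\rangle=\langle h,(1-Q)h\rangle+\tfrac12\sum\big(\sqrt{Q_{ml}}-\sqrt{Q_{lm}}\big)^2h_mh_l .$$
The asymmetry of the law of $W'$ gives $\sum(\sqrt{p_j}-\sqrt{p_{-j}})^2\ge c$. Since $2h_mh_l\ge h_m^2-(h_m-h_l)^2$, the last sum is at least $c\|h\|^2_{[\Lambda,T)}-C\mathcal E$. It is also nonnegative, and $\|h\|\le\|h\|_{[\Lambda,T)}+d(\Lambda)$. Hence $\|Q^c\|\le1-c$. ∎

### 4.3 Stationary bounds

**Lemma 3.** *Whp, the reflection matrix is regular and $g\le Ck^{1-\epsilon/10}$.*

*Proof.* Take $\delta=\epsilon/10$ and let $S$ be regular. Apply Lemmas 1 and 2(a) on $[0,2T)$, with $j=T$. Rows and columns beyond $T$ are those of $\tilde V$, so Lemma 1(a) gives $|S'_{ml}-\tilde V_{ml}|^2\prec M^4/k$. The Schur complement in Lemma 1(b) is $1-\Pi$, where $\Pi\ge Q$ is the matrix of first-return probabilities to $[T,2T)$. Thus $S'$ is regular whp, with room to spare.

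By optional stopping, a walk started in $[T,T+\Lambda)$ reaches $[0,\Lambda)$ or is absorbed before returning with probability $O(1/M)$. So $g'\le Ck/M+Ck^{-1/7}T$.

Start from the restriction of $\tilde V$, which is regular, and iterate over about $k^5$ sites. By the decay of $G_-$, the result differs negligibly from the stationary $S$. ∎

From now on $\delta\le\epsilon/100$. For a positive operator $\Omega$, set $[\Omega]=1+\sqrt k\,\|\mathrm{diag}\,\Omega\|_2$. We use the operators $A$, $B$,
$$\Omega_a=a^\dagger a+Sa^\dagger aS^\dagger,\qquad\Omega_b=bb^\dagger+S^\dagger bb^\dagger S,$$
and their sums. Each has trace $O(k^{-0.9})$ on $l\ge\Lambda$.

Let $O$ and $O'$ have the form $\Omega^{1/2}J\Omega^{1/2}$ with $\|J\|\le C$. Such an operator is the average of $(\Omega^{1/2}\eta)(\eta^\dagger J\Omega^{1/2})$ over a standard Gaussian vector $\eta$. Both factors have squared $\ell^4$ norm $O(k^{-1/2}[\Omega])$ in every moment. Lemmas 1–3 therefore give
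$$\|\Omega^{1/2}G\Omega^{1/2}\|_{\rm HS}+|\mathrm{Tr}\,GO|\prec M^2k^{-1/2}[\Omega].\tag{12}$$
They also give the averages $\mathbb E_w$ over the phases in the block:
$$\begin{aligned}\mathbb E_w\,\mathrm{Tr}(GO)\overline{\mathrm{Tr}(GO')}&=\iota\,\mathrm{Tr}[(O+\chi O^T)O'^\dagger],\\ \mathbb E_w\,\mathrm{Tr}(OGO'G^\dagger)&=\iota\,[\mathrm{Tr}O\,\mathrm{Tr}O'+\chi\,\mathrm{Tr}(OO'^T)],\end{aligned}\tag{13}$$
up to errors $\prec\iota M^{-1/2}[\Omega]^2$. Components beyond $\Lambda$ contribute only $O(M^2k^{-1.4}[\Omega])$. Any product containing $G$ but not $G^\dagger$ has mean exactly zero.

**Lemma 4.** *We have $g+[A]+[B]\prec1$. For every $\varepsilon>0$ and large $k$,*
$$\mathbb Eg+\mathbb E\big[(1+g)(N_a^2+N_b^2)\big]\le C,\qquad\mathbb E[\Omega_a]^2+\mathbb E[\Omega_b]^2\le k^\varepsilon .$$

*Proof.* For $O=A$ or $a^\dagger a$, Eq. (6) and Lemma 1(a) give $O'_{ll}\prec O_{ll}+M^4[O]/k$ for $l\ge T$. Hence $[O']^2\prec M^4[O](1+\mathrm{Tr}\,O')$. Now use stationarity, the Cauchy–Schwarz inequality and the freedom to take $\delta$ small. For every fixed $p\ge1$,
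$$\|[O]\|_{L^p}\le k^\varepsilon\|1+\mathrm{Tr}\,O\|_{L^p}.\tag{14}$$
The same holds for $B$ and $bb^\dagger$.

A full step changes $g$ by
$$\delta g=2\,\mathrm{Re}\,\mathrm{Tr}(GSA)-\mathrm{Tr}(AGBG^\dagger)+s\iota(1+o(1)).$$
Put $X=[A+B]$, so that $X\prec k^{1-\epsilon/10}$ by Lemma 3 and (14). Since $SA=B^{1/2}SA^{1/2}$, Eq. (12) applies. It gives $\delta g\prec X$ and $(\delta g)^2\prec\iota(M^3X^2+M^7k^{-\epsilon/10}X^3)$. By (13),
$$\mathbb E_w\delta g=\iota\,[s-g(g+\nu)-\chi\mathrm{Tr}A^2],$$
up to an error $\prec\iota M^{-1/2}X^2$. Let $m=\|1+g\|_{L^{p+1}}$. Stationarity of $(1+g)^p$ and (14) yield
$$m^{p+1}\le k^\varepsilon\big[M^3m^p+(M^{-1/2}+M^7k^{-\epsilon/10})m^{p+1}\big].$$
Since $\delta$ and $p$ are arbitrary, $g\prec1$. Stationarity of $g$ then gives $\mathbb Eg^2\le s+o(1)$.

From (6), $S'a'^\dagger=(1+SG)(Sa^\dagger-BG^\dagger a^\dagger)$. The second term has squared entries $\prec M^8[\Omega_a]/k^2$. So (14) also holds for $\Omega_a$.

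Put $N=N_a$. Then $\delta N=2\,\mathrm{Re}\,aGSa^\dagger-aGBG^\dagger a^\dagger+\iota$. Up to the errors in (13),
$$\mathbb E_w\delta N\le\iota(1-gN),\qquad\mathbb E_w(\delta N)^2\le4\iota N^2,\qquad\mathbb E_w(\delta g)^2\le4\iota g^2 .$$
Apply stationarity to $N^2[1+(1+g)^{-1}]$. By (12) and (14), all errors, including the cubic terms, have mean $o(\iota)(1+\mathbb EN^2)$. We find
$$\mathbb E\,N^2\Big[2g+\frac s{(1+g)^2}-C\Big]\le4\,\mathbb EN+o(1)(1+\mathbb EN^2),$$
with $C$ independent of $s$. For $s\ge s_0$ the bracket exceeds $1+g$, which proves the bounds for $a$. The argument for $b$ is the same. ∎

## 5. Scaling behavior

### 5.1 Limit equations

We use ratios of determinants modelled on the radial coordinates of the σ-model [10]. Let $\kappa_0=-1$. Let $\kappa_1=1$ if $\chi=0$, and $\kappa_1=\kappa_2=\frac12$ if $\chi=1$. Then
$$\sum_\alpha\kappa_\alpha=0,\qquad1/\kappa_\alpha=(1+\chi)\kappa_\alpha+\chi.\tag{15}$$
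On the domain $\mathcal Y=\{-1\le y_0\le0,\ y_\alpha\ge0\text{ for }\alpha\ge1\}$, define
$$F=\prod_\alpha\det(1+y_\alpha A)^{-\kappa_\alpha},\qquad\ell=\sum_\alpha\kappa_\alpha y_\alpha\ge0 .$$
Write $R_\alpha=(1+y_\alpha A)^{-1}$, $A_\alpha=AR_\alpha$ and $g_\alpha=\mathrm{Tr}A_\alpha$, and put
$$N^a_\alpha=aR_\alpha a^\dagger,\qquad N^b_\alpha=b^\dagger(1+y_\alpha B)^{-1}b,\qquad N^{ab}_\alpha=aR_\alpha\bar b .$$

To include the plane waves, perturb $S$ to $S_\zeta=S+\zeta[ba+\chi(ba)^T]/\sqrt{1+\chi}$. At $\zeta=0$,
$$\begin{aligned}\Theta_1&:=\frac{\partial_\zeta F}{\sqrt{1+\chi}}=F\sum_\alpha\kappa_\alpha y_\alpha\,aR_\alpha S^\dagger b,\\ \Theta&:=\partial_\zeta\partial_{\bar\zeta}F=(1+\chi)\frac{|\Theta_1|^2}F+F\sum_\alpha\kappa_\alpha y_\alpha(1+y_\alpha)\big(N^a_\alpha N^b_\alpha+\chi|N_\alpha^{ab}|^2\big).\end{aligned}\tag{16}$$

**Closing the block.** Fix $y$ in the interior of $\mathcal Y$. By (6),
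$$F'=F\prod_\alpha\det(1+y_\alpha A_\alpha Z)^{-\kappa_\alpha},\qquad N_\alpha^{a\prime}=N^a_\alpha+aR_\alpha Z(1+y_\alpha A_\alpha Z)^{-1}R_\alpha a^\dagger .$$
The first formula also holds for $S_\zeta$. The closure of $S_\zeta$ is holomorphic in $\zeta$, and its linear term is built from $b'a'$. So $\Theta_1'$ and $\Theta'$ follow by differentiation.

Expand these expressions in $G$ and $G^\dagger$, after dividing $a$ and $b$ by $[\Omega_a]^{1/2}$ and $[\Omega_b]^{1/2}$. Because $SA=BS$, every operator standing between two resolvents has the form required in (12)–(13), with
$$\Omega=A+B+\Omega_a/[\Omega_a]+\Omega_b/[\Omega_b],$$
to which we add its transpose if $\chi=1$. Terms of order three and higher are $\prec M^6k^{-3/2}$. By Lemma 4, each observable therefore changes in mean by $\iota\mathcal L+o(\iota)$, where $\mathcal L$ collects the $GG^\dagger$ terms evaluated by (13). Explicitly,
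$$\frac{\mathcal LF}F=(1+\chi)\sum_{\alpha,\beta}\kappa_\alpha\kappa_\beta y_\alpha y_\beta\mathrm{Tr}[A_\alpha A_\beta(1-A)]+\sum_\alpha\kappa_\alpha y_\alpha\big[(1+y_\alpha)(g_\alpha^2+\chi\mathrm{Tr}A_\alpha^2)+\nu g_\alpha\big],$$
$$\frac{\mathcal L(FN^a_\alpha)-N^a_\alpha\mathcal LF}F=-aR_\alpha^2\Big[\nu+(g_\alpha+\chi A_\alpha)(1+2y_\alpha-y_\alpha A)+2(1+\chi)\sum_\beta\kappa_\beta y_\beta A_\beta(1-A)\Big]a^\dagger .$$

Put $c_{\alpha\beta}=y_\beta(1+y_\alpha)/(y_\alpha-y_\beta)$. For $\alpha\ne\beta$, partial fractions give
$$\begin{aligned}y_\alpha^2A_\alpha^2(1-A)&=y_\alpha(1+y_\alpha)A_\alpha^2+A_\alpha-A,\\ y_\alpha y_\beta A_\alpha A_\beta(1-A)&=-A-c_{\alpha\beta}A_\alpha-c_{\beta\alpha}A_\beta,\\ y_\beta R_\alpha^2A_\beta(1-A)&=c_{\alpha\beta}AR_\alpha^2-\frac{y_\beta(1+y_\beta)}{(y_\alpha-y_\beta)^2}(R_\beta-R_\alpha).\end{aligned}$$
Combine these with (15), $\partial_\alpha F=-\kappa_\alpha g_\alpha F$ and $\partial_\alpha R_\alpha=-AR_\alpha^2$. The result is $\mathcal LF=\Delta F$ and $\mathcal L(FN^a)=\Delta^v(FN^a)$, where
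$$\Delta=\sum_\alpha\frac{y_\alpha(1+y_\alpha)}{\kappa_\alpha}\partial_\alpha^2+\sum_\alpha\Big[(1+\chi)\Big(2\sum_{\beta\ne\alpha}\kappa_\beta c_{\alpha\beta}-\kappa_\alpha\Big)-\nu y_\alpha\Big]\partial_\alpha,\tag{17}$$
$$(\Delta^vf)_\alpha=\Big(\Delta+\frac{1+2y_\alpha}{\kappa_\alpha}\partial_\alpha-\nu\Big)f_\alpha+2(1+\chi)\sum_{\beta\ne\alpha}\frac{\kappa_\beta y_\beta(1+y_\beta)}{(y_\alpha-y_\beta)^2}(f_\beta-f_\alpha).\tag{18}$$

The first identity is algebraic and holds for $S_\zeta$. Hence $\mathcal L$ also acts as $\Delta$ on $\Theta_1$ and $\Theta$. The second identity holds for $Fg_\alpha$, because $A$ transforms like $a^\dagger a$. If $\chi=1$, it holds for $FN^{ab}_\alpha$ by polarization. By transposition it holds for $b$, with $F$ built from $B$ and $\nu$ replaced by $-\nu$.

**Extending the absorption and the plane waves.** Near $[T_*,T_*+T)$, $S$ equals $V$ up to $O(1/\tau)$ in norm. Up to $o(\iota)$, the effects of this part of the step are as follows.

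- $\log\det(1+y_\alpha A)$ gains $y_\alpha s\iota$. So $F$ is multiplied by $1-s\iota\ell$, and $g_\alpha$ gains $s\iota$.
- $N^a_\alpha$ and $N^b_\alpha$ gain $\iota$.
- $aR_\alpha S^\dagger b$ gains $\tau^{-1}\sum e^{i(x-x_0)l}$, summed over the new sites, times a constant phase that we absorb in $b$. Edge terms are $O(\Lambda/\tau)=o(\iota)$. The gain is $\iota$ if $x=x_0+\theta/\tau$, and zero in the other cases.
- Likewise, $N^{ab}_\alpha$ gains $\iota$ if $x=-x_0+\theta/\tau$, and zero in the other cases.

**Passing to the limit.** Every $y\in\mathcal Y\setminus\{0\}$ has a complex neighborhood on which $|F|\le Ce^{-cg}$, even when a bounded number of eigenvalue factors is omitted. Expanding in principal minors of the finite-rank perturbations bounds all our observables there by $C(1+N_a)(1+N_b)$. By Lemma 4 and Montel's theorem, their means converge along subsequences, together with all derivatives.

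Denote the limits of the means of $F,FN^a,FN^b,FN^{ab},\Theta_1,\Theta$ by $\Psi,f^a,f^b,f^{ab},\Phi_1,\Phi$. With $\mathcal H=\Delta-s\ell$ and $\mathcal H^v=\Delta^v-s\ell$, stationarity gives
$$\begin{gathered}\mathcal H\Psi=0,\qquad\mathcal H^vf^a=-\Psi,\qquad(\mathcal H^v-i\theta)f^{ab}=-\Psi,\qquad(\mathcal H-i\theta)\Phi_1=-\ell\Psi,\\ \mathcal H\Phi=-\sum_\alpha\kappa_\alpha y_\alpha(1+y_\alpha)\big(f^a_\alpha+f^b_\alpha+2\chi\,\mathrm{Re}f^{ab}_\alpha\big)-2(1+\chi)\ell\,\mathrm{Re}\,\Phi_1 .\end{gathered}\tag{19}$$
Here $\Phi_1$ is present only for $x=x_0+\theta/\tau$. The function $f^{ab}$ is present only for $\chi=1$ and $x=-x_0+\theta/\tau$.

The operators $FR_0$, $(1+y_0)R_0$ and $SR_0S^\dagger$ have norm at most 1, and $0\le1-F\le\min(1,\ell g)$. So the $f$'s are bounded, while $\Psi-1$, $\Phi_1$ and $\Phi$ are $O(\ell+\ell^2)$. For small $\ell$, (16) gives
$$\Theta=\ell\,(N_aN_b+\chi|a\bar b|^2)+O\big(\ell^2(1+g)N_aN_b\big).$$
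By (7), (13) and Lemma 4, along the same subsequence,
$$\frac1\tau\sum_{t\ge1}e^{-st/\tau}n(x,t)\longrightarrow\lim_{y\to0}\frac\Phi\ell .\tag{20}$$

### 5.2 Uniqueness

**Lemma 5.** *Consider functions that are smooth on $\mathcal Y\setminus\{0\}$ and, if $\chi=1$, symmetric under exchange of the indices 1 and 2.*

*(a) If $(\mathcal H-i\theta)f=0$ and $f=O(\ell+\ell^2)$, then $f=0$.*

*(b) If $(\mathcal H^v-i\theta)f=0$, $f$ is bounded, and $f_\alpha=f_\beta$ wherever $y_\alpha=y_\beta$, then $f=0$.*

*Proof.* On functions of $\ell$,
$$\Delta=\Gamma\partial_\ell^2-\nu\ell\partial_\ell,\qquad\Gamma=\sum\kappa_\alpha y_\alpha(1+y_\alpha)=\ell+O(\ell^2).$$
In $\Delta^v$ one adds $(1+2y_\alpha)\partial_\ell-\nu$.

For (a), take $\omega=1+\ell^3$. Then $\mathcal H\omega<0$ for $s\ge s_0$. For (b), take
$$\omega=\log(1+1/\ell)+(1+\sqrt\ell)^{-1}+\ell .$$
Near the origin, $\Delta^v\omega=-\frac14\ell^{-1/2}+O(|\log\ell|)$. Elsewhere $\Delta^v\omega\le C\omega$. So $\mathcal H^v\omega<0$ for $s\ge s_0$.

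If $f\ne0$, then $|f|/\omega$ attains a positive maximum $\eta$ at some $y^*\ne0$, in case (b) on some component $\alpha$. Choose the phase so that this value of $f$ is positive. Then $\varphi=\mathrm{Re}f-\eta\omega$ has maximum zero there, and the equation gives $\mathcal H\varphi>0$, respectively $(\mathcal H^v\varphi)_\alpha>0$, at $y^*$.

We show that this is impossible. The second-order coefficients and the couplings in (18) are nonnegative. On each face the normal second-order coefficient vanishes. The drift in (17) is $(1+\chi)\kappa_\beta$ at $y_\beta=0$ and $1+\chi+\nu$ at $y_0=-1$. Both point inward, as does the extra drift in (18). So every term is nonpositive wherever the coefficients are regular.

Singular points occur only for $\chi=1$, and we may assume $y_1^*\ge y_2^*$.

- Suppose $y_2^*=0$ coincides with $y_0^*$ or $y_1^*$. We may then choose $\alpha\ne2$. Approach $y^*$ within the face $y_2=0$. The coupling to $\varphi_2$ vanishes there, and the drifts have finite limits that do not point outward.
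- Suppose $y_1^*=y_2^*>0$. Approach $y^*$ transversally. The singular drift term tends to a positive multiple of $(\partial_1-\partial_2)^2\varphi\le0$. If $\alpha\in\{1,2\}$, then $\varphi_1-\varphi_2$ is odd in $y_1-y_2$ and has zero derivative at $y^*$. The singular coupling term therefore tends to zero.

In each case we reach a contradiction. ∎

The equation for $b$ has $-\nu$ in place of $\nu$. Its drift at $y_0=-1$ can point outward only if $\nu\ge2$. But $B$ then has two eigenvalues equal to 1, so the functions concerned vanish on that face and the proof still applies.

The limits in (19)–(20) are thus unique, and they do not involve $W$ or $x_0$. Convergence of the Laplace transforms of positive measures for all $s\ge s_0$ implies vague convergence [18]. This proves the first part of the theorem.

### 5.3 Peak heights

Set $\theta=0$. The limit of $\mathbb E[Fg_\alpha]/s$ solves the same equation as $f^a$. By uniqueness and its analogue for $b$,
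$$f^a_\alpha=-\frac{\partial_\alpha\Psi}{s\kappa_\alpha},\qquad f^b_\alpha=f^a_\alpha+\frac{\nu\Psi}{s(1+y_\alpha)},\qquad f^{ab}=f^a .$$
The explicit functions $\Psi$ given below are smooth in $s$, and they satisfy
$$\mathcal H(\ell\Psi)=2\sum_\alpha y_\alpha(1+y_\alpha)\partial_\alpha\Psi-\nu\ell\Psi,\qquad\mathcal H\partial_s\Psi=\ell\Psi,\qquad\mathcal H\partial_s^2\Psi=2\ell\,\partial_s\Psi .$$
Lemma 5 then gives $\Phi_1=-\partial_s\Psi$ and
$$\Phi=\begin{cases}\ell\Psi/s+(1+\chi)\,\partial_s^2\Psi,&x=x_0,\\(1+\chi)\,\ell\Psi/s,&x=-x_0,\\\ell\Psi/s,&x\ne\pm x_0\text{ fixed}.\end{cases}\tag{21}$$
With (20), the last two lines prove the last two lines of (5).

Write $\Psi=1-\ell\,\bar g(s)+O(\ell^2)$. The Laplace transform of the CFS contrast is then $-(1+\chi)\bar g''(s)$. A relation of this form was obtained within the σ-model in [2, 4].

It remains to find $\Psi$. The solutions are the zero modes of [5, 6], which we verify in our variables. Put $\sigma_\alpha=s(1+y_\alpha)$, let $\partial_\alpha$ now denote $\partial/\partial\sigma_\alpha$, and set
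$$H_{\alpha\beta}=\frac{(\partial_\alpha/\kappa_\alpha-\partial_\beta/\kappa_\beta)\Psi}{\sigma_\alpha-\sigma_\beta}.$$
It suffices to check, for each $\alpha$,
$$\frac{\sigma_\alpha}{\kappa_\alpha}\partial_\alpha^2\Psi-\nu\partial_\alpha\Psi+(1+\chi)\kappa_\alpha\sum_{\beta\ne\alpha}\kappa_\beta\sigma_\beta H_{\alpha\beta}=\kappa_\alpha\Psi.\tag{22}$$
Multiplying by $sy_\alpha$ and summing gives $\mathcal H\Psi=0$. Both solutions below are smooth and bounded on $\mathcal Y$, and equal 1 at $y=0$ by the Bessel Wronskian. Lemma 5 therefore identifies them with the limit of $\mathbb EF$.

#### 5.3.1 Unitary class

Let $\phi_0=\sigma_0^{-\nu/2}I_\nu(2\sqrt{\sigma_0})$ and $\phi_1=\sigma_1^{\nu/2}K_\nu(2\sqrt{\sigma_1})$. They solve $\sigma\phi''+(1\pm\nu)\phi'=\phi$, with the upper sign for $\phi_0$. Take
$$\Psi=2(\sigma_0\partial_0-\sigma_1\partial_1+\nu)\phi_0\phi_1 .$$
Then
$$\partial_0\Psi=2(\phi_0\phi_1-\sigma_1\phi_0'\phi_1'),\qquad\partial_1\Psi=2(\sigma_0\phi_0'\phi_1'-\phi_0\phi_1),\qquad H_{01}=-2\phi_0'\phi_1' .$$
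One more differentiation gives (22). Moreover $\partial_s\Psi=-2\ell\phi_0\phi_1$, so $\bar g'=2(K_\nu I_\nu)(2\sqrt s)$.

#### 5.3.2 Orthogonal class

Put $r_\alpha=\sqrt{\sigma_\alpha}$, $K_j=K_j(r_1+r_2)$ and $I_j=I_j(2r_0)$. Take
$$\Psi=(r_1+r_2)K_1I_0+\Big(r_0+\frac{r_1r_2}{r_0}\Big)K_0I_1 .$$
The Bessel recurrences give
$$\partial_0\Psi=K_0I_0+\frac{r_1+r_2}{r_0}K_1I_1+\frac{r_1r_2}{r_0^2}K_0I_2,$$
$$-2\partial_2\Psi=K_0I_0+\Big(\frac{r_0}{r_2}+\frac{r_1}{r_0}\Big)K_1I_1+\frac{r_1}{r_2}K_0I_2 .$$
Hence
$$H_{20}=\frac{r_0K_1I_1+r_1K_0I_2}{r_0^2r_2},\qquad H_{12}=\frac1{r_1r_2}\Big[K_0I_2+\frac{r_0^2+r_1r_2}{r_0(r_1+r_2)}K_1I_1\Big].$$
Differentiating again,
$$\sigma_0\partial_0^2\Psi=\Psi-\sigma_1H_{10}-\sigma_2H_{20},\qquad4\sigma_2\partial_2^2\Psi=\Psi+2\sigma_0H_{20}-\sigma_1H_{12},$$
which is (22). At $y=0$ we have $\bar g=s\,\partial_0\Psi$, and so $\bar g'=(K_0I_0+K_1I_1)(2\sqrt s)$.

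In both classes, therefore, $(1+\chi)\bar g'=2(K_\nu I_\nu+\chi K_1I_1)(2\sqrt s)$. We now use the classical integral
$$2K_\nu(2\sqrt s)\,I_\nu(2\sqrt s)=\int_0^\infty e^{-su-2/u}I_\nu(2/u)\,\frac{du}u .$$
It shows that $-(1+\chi)\bar g''$ is the Laplace transform of the first line of (5). This completes the proof of the theorem. ∎

## 6. Conclusion

We have proved that the CBS and CFS peaks of the random kicked rotor obey universal scaling laws, with the time scale (1) and the heights (5). The argument also derives the finite-frequency transfer-matrix equation of the σ-model directly from the Floquet operator. For a drifting rotor it predicts a forward peak that decays with an integer exponent, equal to the momentum gained per period. This could be tested by adding a constant force to a bichromatic lattice.

The result has three limitations. It assumes independent phases, so the deterministic rotor is not covered. It describes averages over time windows that are an arbitrarily small but fixed fraction of $\tau$, with no rate of convergence. Finally, the line shapes are characterized by (19) but not evaluated in closed form. The symplectic class and the crossover between symmetry classes are natural next problems for the method.
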